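\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Lin}{\mathcal L}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}

\begin{document}

\title[Hyperbolic Cahn-Hilliard-Oono equation]{Well-posedness and smooth attractors for the hyperbolic Cahn-Hilliard-Oono equation in $\R^3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Savostianov and Zelik that the hyperbolic Cahn-Hilliard-Oono equation in $\R^3$ with a sub-quintic non-linearity is globally well-posed, is dissipative and has a smooth global attractor in the energy space. The main tool is an estimate for the difference of two solutions which holds on every bounded set of that space. It gives the smoothness of the attractor directly and reduces its existence to a tail estimate in $L^2$. The only dispersive input is the original $L^{10/3}$ inequality of Strichartz.
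\end{abstract}

\subjclass[2020]{35B40, 35B41, 35B45}
\keywords{Hyperbolic Cahn-Hilliard-Oono equation, global attractor, quasi-stability, Strichartz estimates, unbounded domains}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}
The Cahn-Hilliard equation \cite{CH}
\[
\Dt u+\Dx(\Dx u-f(u)+g)=0
\]
describes phase separation in binary mixtures. Two of its modifications are relevant here. The term $\alpha u$ of Oono and Puri \cite{OP} accounts for long-range interactions and, in the whole space, damps the low frequencies. The inertial term $\Dt^2u$, see Galenko and Jou \cite{GJ}, accounts for rapid transitions and destroys the parabolic smoothing. For the resulting difficulties in bounded domains we refer to \cite{GSZ,GSZ3}. With both terms present, one obtains the {\it hyperbolic} Cahn-Hilliard-Oono (CHO) equation
\begin{equation}\label{0.eq}
\Dt^2u+\Dt u+\Dx(\Dx u-f(u)+g)+\alpha u=0,\qquad x\in\R^3,\quad \alpha>0.
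\end{equation}

This equation was studied by Savostianov and Zelik \cite{SZ1}, and we keep their setting. The external force $g$ belongs to the homogeneous Sobolev space $\dot H^1=\dot H^1(\R^3)$, and the function $f\in C^2(\R,\R)$ satisfies
\begin{equation}\label{0.f}
\begin{cases}
1.\ \ f(u)u\ge0;\\
2.\ \ F(u):=\int_0^uf(v)\,dv\le Lf(u)u+K|u|^2;\\
3.\ \ |f''(u)|\le C(1+|u|^{3-\kappa})
\end{cases}
\end{equation}
with positive constants $L,K,C$ and $\kappa\in(0,3]$. The state $\xi_u:=(u,\Dt u)$ lies in the energy space
\[
\E:=[\dot H^1\cap\dot H^{-1}]\times\dot H^{-1},\qquad
\|\xi_u\|_\E^2:=\|u\|_{\dot H^1}^2+\alpha\|u\|^2_{\dot H^{-1}}+\|\Dt u\|^2_{\dot H^{-1}}.
\]
A {\it Strichartz} solution is a solution which is continuous in $\E$ and belongs to $L^4(L^\infty)$ locally in time, see Definition \ref{Def.sol}. Our purpose is to give a simpler proof of the main theorem of \cite{SZ1}.

\begin{theorem}\label{Th.main}
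Let \eqref{0.f} hold and let $g\in\dot H^1$. Then every $\xi_0\in\E$ is the initial value of exactly one global Strichartz solution $u$ of \eqref{0.eq}, and
\begin{equation}\label{0.dis}
\|\xi_u(t)\|_\E+\|u\|_{L^4(t,t+1;L^\infty)}\le Q(\|\xi_0\|_\E)e^{-\beta t}+Q(\|g\|_{\dot H^1}),\quad t\ge0,
\end{equation}
where $\beta>0$ and the monotone function $Q$ depend only on $f$ and $\alpha$. The semigroup $S(t)\xi_0:=\xi_u(t)$ has a global attractor $\A$ in $\E$, and $\A$ is a bounded subset of
\[
\E_2:=[\dot H^3\cap\dot H^{-1}]\times[\dot H^1\cap\dot H^{-1}].
\]
\end{theorem}

Most of the work in \cite{SZ1} concerns the attractor. Asymptotic compactness is proved there by the energy method \cite{Ball,MRW}, which requires weak limits of trajectories and a passage to the limit in the energy identity. The compactness is then used to split $u$, $f'(u)$ and $f''(u)$ into small and regular parts. These splittings enter coupled energy and Strichartz estimates for $\Dt u$, and semilinear elliptic regularity completes the argument. We know of no other proof; the sequel \cite{SZ2}, on the dimension of $\A$, takes the theorem as its starting point.

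Our observation is that no compactness is needed for the splitting. For $p<4$, mollification in $x$ approximates a solution in $L^p(L^\infty)$ at a rate controlled by its energy, and for a sub-quintic $f$ this is enough. As a result, the difference $w$ of {\it any} two solutions starting in a bounded set satisfies
\begin{equation}\label{0.key}
E(\xi_w(1))\le qE(\xi_w(0))+C\sup_{t\in[0,1]}\|w(t)\|_{L^2}^2,\qquad q<1,
\end{equation}
where $E$ is equivalent to $\|\cdot\|_\E^2$. Applied to a solution and its time shift, \eqref{0.key} gives the bound in $\E_2$. Applied to a sequence of solutions, it reduces compactness in $\E$ to the smallness of the tails of $u$ in $L^2$, which follows from Gronwall's inequality. Thus the energy method, the differentiated equation and the semilinear elliptic theory are all dispensed with.

Several ingredients are borrowed. The well-posedness part follows the scheme of \cite{SZ1}, and so does the idea of integrating the regular part of the coefficient by parts in time. Inequalities of the type \eqref{0.key}, and their application to time shifts, belong to the quasi-stability method of Chueshov and Lasiecka \cite{CL1,CL2}. Tail estimates go back to Wang \cite{Wa}. Subtracting a decaying solution of an unforced problem is a classical device for damped wave equations, cf.\ \cite{BV,Fe}. The $L^4(L^\infty)$ bound and its derivation by interpolation are known for the Schr\"odinger equation, cf.\ \cite{BSS,KV}. Apart from textbook analysis, the proof relies on only two quoted results, Propositions \ref{Prop.str} and \ref{Prop.abs}.

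Section \ref{s2} contains the linear estimates, and Section \ref{s3} the well-posedness and \eqref{0.dis}. In Section \ref{s4} we prove \eqref{0.key} and construct the attractor. Its smoothness is obtained in Section \ref{s5}, and Section \ref{s6} comments on the role of the assumptions.

\section{Preliminaries: estimates for the linear equation}\label{s2}
We first fix the notation. The bracket $(\cdot,\cdot)$ denotes the inner product in $L^2(\R^3)$ and the duality between $\dot H^1$ and $\dot H^{-1}$. We shall often use that
\begin{equation}\label{1.int}
\|v\|_{L^2}^2\le\|v\|_{\dot H^1}\|v\|_{\dot H^{-1}},\qquad \|v\|_{L^6}\le C\|v\|_{\dot H^1};
\end{equation}
in particular, $\dot H^1\cap\dot H^{-1}\subset H^1$. When the time interval $I$ is clear, $L^aL^b$ stands for $L^a(I;L^b(\R^3))$, and likewise for $L^1\dot H^1$. Constants may depend on $f$ and $\alpha$, and $Q$ denotes various non-decreasing functions. The growth condition in \eqref{0.f} survives a decrease of $\kappa$, so we assume that $\kappa\le\frac15$ and put
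\[
p:=\frac4{1+\kappa}\in\Big[\frac{10}3,4\Big),\qquad p':=\frac4{3-\kappa}.
\]
For a compact interval $I$, let $X(I)$ be the Banach space of functions $u$ with $\xi_u\in C(I;\E)$ and with finite norm
\[
\|u\|_{X(I)}:=\sup_{t\in I}\|\xi_u(t)\|_\E+\|\Nx u\|_{L^{10/3}(I\times\R^3)}.
\]
Finally, we set $\Lin:=\Dt^2+\Dt+\Dx^2+\alpha$ and
\[
E(\xi_u):=\|u\|^2_{\dot H^1}+\alpha\|u\|^2_{\dot H^{-1}}+\tfrac12\|\Dt u\|^2_{\dot H^{-1}}+\tfrac12\|\Dt u+u\|^2_{\dot H^{-1}}.
\]
Then $\nu E(\xi)\le\|\xi\|^2_\E\le2E(\xi)$ with $\nu:=(\frac32+\frac1\alpha)^{-1}$.

\begin{proposition}[Strichartz \cite{Str}]\label{Prop.str}
For all $U_0\in L^2(\R^3)$,
\[
\|e^{it\Dx}U_0\|_{L^{10/3}(\R\times\R^3)}\le C\|U_0\|_{L^2}.
\]
\end{proposition}

\begin{proposition}\label{Prop.lin}
Let $I=[0,T]$ with $T\le1$, $\xi_0\in\E$ and $H\in L^1(I;\dot H^1)$. Then the problem $\Lin u=\Dx H$, $\xi_u(0)=\xi_0$, has a unique solution with $\xi_u\in C(I;\E)$. It satisfies
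\begin{equation}\label{1.X}
\|u\|_{X(I)}\le C_0(\|\xi_0\|_\E+\|H\|_{L^1\dot H^1}),
\end{equation}
the function $E(\xi_u)$ is absolutely continuous, and
\begin{equation}\label{1.en}
\frac d{dt}E(\xi_u)+\|\xi_u\|_\E^2=-(H,2\Dt u+u).
\end{equation}
Moreover, for any $T>0$, if $\xi_z\in C([0,T];H^1\times H^{-1})$, $\xi_z(0)=0$ and $\Lin z\in L^1(0,T;H^{-2})$, then
\begin{equation}\label{1.L2}
\|z(t)\|_{L^2}\le C\int_0^t\|\Lin z(s)\|_{H^{-2}}\,ds,\quad t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
The Fourier transform in $x$ turns $\Lin u=G$ into the equation $y''+y'+\omega^2y=\hat G$ for $y(t)=\hat u(t,\eta)$, where $\omega^2=|\eta|^4+\alpha$. Its solutions obey
\begin{gather}
(|y'(t)|^2+\omega^2|y(t)|^2)^{1/2}\le(|y'(0)|^2+\omega^2|y(0)|^2)^{1/2}+\int_0^t|\hat G|\,ds,\label{1.ode1}\\
\frac d{dt}\Big(\omega^2|y|^2+\tfrac12|y'|^2+\tfrac12|y'+y|^2\Big)+|y'|^2+\omega^2|y|^2=\operatorname{Re}\,\hat G\,\overline{(2y'+y)}.\label{1.ode2}
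\end{gather}
Dividing \eqref{1.ode1} by $\omega$ and taking the $L^2$ norm in $\eta$, we get \eqref{1.L2}. Now let $G=\Dx H$. Dividing \eqref{1.ode1} by $|\eta|$ instead, we get the unique solvability and the bound for $\sup_t\|\xi_u(t)\|_\E$; continuity in $t$ follows by dominated convergence. Integration of \eqref{1.ode2} in time and against $|\eta|^{-2}d\eta$ gives \eqref{1.en}.

To bound $\Nx u$, note that $U:=u+i(-\Dx)^{-1}\Dt u\in C(I;\dot H^1)$ solves
\[
i\Dt U+\Dx U=H+(-\Dx)^{-1}(\Dt u+\alpha u).
\]
The right-hand side is already controlled in $L^1\dot H^1$. Proposition \ref{Prop.str}, Duhamel's formula and Minkowski's inequality, applied to $\Nx U$, complete the proof of \eqref{1.X}.
\end{proof}

Fix $\rho\in C_0^\infty(\R^3)$ with $\rho\ge0$ and $\int\rho\,dx=1$, and let $P_N$ be the convolution in $x$ with $N^3\rho(Nx)$. This operator does not increase Lebesgue or Sobolev norms, and $P_Nu\to u$ in $X(I)$ as $N\to\infty$ for every $u\in X(I)$. The next lemma is the substitute for compactness.

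\begin{lemma}\label{Lem.moll}
For $u\in X(I)$ and $N>0$,
\begin{equation}\label{1.moll}
\|u\|_{L^4L^\infty}\le C\|u\|_{X(I)},\qquad \|u-P_Nu\|_{L^pL^\infty}\le CN^{-\kappa/2}\|u\|_{X(I)}.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities of Morrey and H\"older give
\[
\|v-P_Nv\|_{L^\infty}\le CN^{-1/10}\|\Nx v\|_{L^{10/3}},\qquad \|P_Nv\|_{L^\infty}\le CN^{1/2}\|v\|_{L^6}.
\]
Adding them and optimizing in $N$, we find $\|v\|_{L^\infty}^4\le C\|v\|_{L^6}^{2/3}\|\Nx v\|_{L^{10/3}}^{10/3}$, whence the first estimate. Thus the norm of $u-P_Nu$ is at most $C\|u\|_{X(I)}$ in $L^4L^\infty$ and at most $CN^{-1/10}\|u\|_{X(I)}$ in $L^{10/3}L^\infty$. Since $\frac1p=5\kappa\cdot\frac3{10}+(1-5\kappa)\cdot\frac14$, H\"older's inequality in time gives the second estimate.
\end{proof}

\section{The non-linear equation: well-posedness and the dissipative estimate}\label{s3}
Equation \eqref{0.eq} reads $\Lin u=\Dx(f(u)-g)$. The first condition in \eqref{0.f} implies that $f(0)=0$ and $F\ge0$, and the third that $|f'(u)|\le C(1+|u|^{4-\kappa})$.

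\begin{definition}\label{Def.sol}
A {\it Strichartz solution} on a compact interval $I$ is a distributional solution of \eqref{0.eq} with $\xi_u\in C(I;\E)$ and $u\in L^4(I;L^\infty)$. On an unbounded interval this is required of every compact subinterval.
\end{definition}

For such a solution, $\|f(u)\|_{H^1}\le C(1+\|u\|^4_{L^\infty})\|u\|_{H^1}$ is integrable in time, so $u\in X(I)$ by Proposition \ref{Prop.lin}. Hence, by Lemma \ref{Lem.moll}, the Strichartz solutions are exactly the solutions in $X(I)$. In particular, they are continuous in $x$ for almost all $t$ and satisfy the equation in $\dot H^{-1}+\dot H^{-3}$, so the definition agrees with that of \cite{SZ1}.

We shall write differences of the non-linearity as
\[
f(u_1)-f(u_2)=\ell[u_1,u_2](u_1-u_2),\qquad \ell[u_1,u_2]:=\int_0^1f'(su_1+(1-s)u_2)\,ds,
\]
and estimate products by the Leibniz rule and H\"older's inequality:
\begin{equation}\label{2.prod}
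\|aw\|_{L^1\dot H^1}\le\|a\|_{L^1L^\infty}\|\Nx w\|_{L^\infty L^2}+\|\Nx a\|_{L^{p'}L^2}\|w\|_{L^pL^\infty}.
\end{equation}
Below, $C_R$ denotes various constants which are non-decreasing in $R$.

\begin{lemma}\label{Lem.f}
Let $|I|\le1$, $\|u_1\|_{X(I)},\|u_2\|_{X(I)}\le R$ and $\ell=\ell[u_1,u_2]$. Then
\begin{gather}
\|\ell\|_{L^1L^\infty}\le C_R|I|^{\kappa/4},\qquad \|\Nx\ell\|_{L^{p'}L^2}\le C_R,\label{2.l}\\
\|f(u_1)-f(u_2)\|_{L^1\dot H^1}\le C_R|I|^{\kappa/4}\|u_1-u_2\|_{X(I)}.\label{2.f}
\end{gather}
\end{lemma}

\begin{proof}
Let $m(t):=1+\|u_1(t)\|_{L^\infty}+\|u_2(t)\|_{L^\infty}$, so that $\|m\|_{L^4(I)}\le C_R$ by \eqref{1.moll}. We have $\|\ell\|_{L^\infty}\le Cm^{4-\kappa}$ and $\|\Nx\ell\|_{L^2}\le CRm^{3-\kappa}$, which gives \eqref{2.l}. Since $\|w\|_{L^pL^\infty}\le|I|^{\kappa/4}\|w\|_{L^4L^\infty}$, estimate \eqref{2.f} follows from \eqref{2.prod}.
\end{proof}

\begin{proposition}\label{Prop.loc}
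If $\|\xi_0\|_\E+\|g\|_{\dot H^1}\le r$, then there is a Strichartz solution on $[0,\tau]$ with $\xi_u(0)=\xi_0$ and $\|u\|_{X(0,\tau)}\le2C_0r$, where $\tau=\tau(r)\in(0,1]$ is non-increasing in $r$. If $u_1,u_2$ are solutions on $I=[t,t+T]$, $T\le1$, with $\|u_i\|_{X(I)}\le R$, then
\begin{equation}\label{2.lip}
\|u_1-u_2\|_{X(I)}\le C_R\|\xi_{u_1}(t)-\xi_{u_2}(t)\|_\E.
\end{equation}
In particular, Strichartz solutions are determined by their initial data.
\end{proposition}

\begin{proof}
Given $R$, choose $\tau\le1$ with $C_0C_R\tau^{\kappa/4}\le\frac12$, where $C_R$ is the constant in \eqref{2.f}. For $R=2C_0r$, consider the map which sends $v$ to the solution of $\Lin u=\Dx(f(v)-g)$, $\xi_u(0)=\xi_0$. By \eqref{1.X}, \eqref{2.f} and $f(0)=0$, it is a contraction of the closed ball of radius $R$ in $X(0,\tau)$ into itself. This proves existence. The same two estimates show that $w=u_1-u_2$ satisfies $\|w\|_{X(J)}\le2C_0\|\xi_w(\min J)\|_\E$ on every interval $J\subset I$ of length at most $\tau$. Iteration gives \eqref{2.lip}.
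\end{proof}

\begin{proposition}\label{Prop.en}
There is $\beta>0$ such that every Strichartz solution satisfies, on its interval of existence,
\begin{equation}\label{2.en}
\|\xi_u(t)\|_\E\le Q(\|\xi_u(0)\|_\E)e^{-\beta t}+C\|g\|_{\dot H^1},\quad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
The functional $v\mapsto(F(v),1)$ is $C^1$ on $H^1$, because $|f(v)|\le C(|v|+|v|^5)$. Hence the identity $\frac d{dt}(F(u),1)=(f(u),\Dt u)$ holds with $P_Nu\in C^1(I;H^1)$ in place of $u$. It then holds for $u$, since $f(P_Nu)\to f(u)$ in $L^1\dot H^1$ by \eqref{2.f}. So, by \eqref{1.en}, the function $\Phi:=E(\xi_u)+2(F(u),1)$ satisfies
\[
\frac d{dt}\Phi+\|\xi_u\|_\E^2+(f(u),u)=(g,2\Dt u+u)\le\tfrac12\|\xi_u\|^2_\E+C\|g\|^2_{\dot H^1}.
\]
The first two conditions in \eqref{0.f} and \eqref{1.int} give $2\beta\Phi\le\frac12\|\xi_u\|_\E^2+(f(u),u)$ for some $\beta>0$. Therefore $\Phi(t)\le\Phi(0)e^{-2\beta t}+C\|g\|^2_{\dot H^1}$. It remains to note that $\frac12\|\xi_u\|_\E^2\le\Phi\le C(\|\xi_u\|_\E^2+\|\xi_u\|_\E^6)$.
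\end{proof}

The first part of Theorem \ref{Th.main} is contained, in view of Lemma \ref{Lem.moll}, in the following statement.

\begin{theorem}\label{Th.wp}
For every $\xi_0\in\E$ there is a unique global Strichartz solution with $\xi_u(0)=\xi_0$, and
\begin{equation}\label{2.dis}
\|u\|_{X(t,t+1)}\le Q(\|\xi_0\|_\E)e^{-\beta t}+Q(\|g\|_{\dot H^1}),\quad t\ge0.
\end{equation}
The maps $S(t):\E\to\E$ are continuous.
\end{theorem}

\begin{proof}
By \eqref{2.en}, the local solution can be continued indefinitely in steps of a fixed length. Fix $t\ge0$ and put $r_1:=Q(\|\xi_0\|_\E)e^{-\beta t}$ and $r_2:=(C+1)\|g\|_{\dot H^1}$, with $Q$ and $C$ from \eqref{2.en}. Then $\|\xi_u(s)\|_\E+\|g\|_{\dot H^1}\le r:=r_1+r_2$ for all $s\ge t$. Covering $[t,t+1]$ by $n(r):=\lceil1/\tau(r)\rceil$ intervals of length $\tau(r)$, we obtain
\[
\|u\|_{X(t,t+1)}\le2C_0\,r\,n(r)\le4C_0\big(r_1n(2r_1)+r_2n(2r_2)\big).
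\]
As $n(2r_1)\le n(2Q(\|\xi_0\|_\E))$, this is \eqref{2.dis}. Continuity follows from \eqref{2.lip} and \eqref{2.dis}.
\end{proof}

\section{Existence of the global attractor}\label{s4}
Recall that a {\it global attractor} is a compact set $\A\subset\E$ such that $S(t)\A=\A$ for all $t\ge0$ and, for every bounded $B\subset\E$, the set $S(t)B$ lies in any given neighbourhood of $\A$ for all large $t$. We use the standard criterion, see \cite{BV,Te}.

\begin{proposition}\label{Prop.abs}
Let $S(t)$ be a semigroup of continuous maps of a Banach space with the following properties:

1. There is a bounded set which contains $S(t)B$ for every bounded $B$ and all $t\ge T(B)$.

2. The sequence $S(t_n)\xi_n$ has a convergent subsequence whenever $\xi_n$ is bounded and $t_n\to\infty$.

\noindent Then $S(t)$ has a global attractor $\A$, and every point of $\A$ lies on a trajectory which is defined for all $t\in\R$ and stays in $\A$.
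\end{proposition}

By Theorem \ref{Th.wp}, only the second property has to be checked. We begin with the central estimate of the paper.

\begin{proposition}\label{Prop.key}
Let $u_1,u_2$ be solutions of \eqref{0.eq} on $I=[t,t+1]$ with $\|u_i\|_{X(I)}\le R$, and let $w=u_1-u_2$. Then, with $q:=e^{-\nu/2}<1$,
\begin{equation}\label{3.key}
E(\xi_w(t+1))\le qE(\xi_w(t))+C_R\|w\|^2_{L^\infty(I;L^2)}.
\end{equation}
\end{proposition}

\begin{proof}
We may take $I=[0,1]$. Since $\Lin w=\Dx(\ell w)$ with $\ell=\ell[u_1,u_2]$, identity \eqref{1.en} yields
\begin{equation}\label{3.start}
e^\nu E(\xi_w(1))\le E(\xi_w(0))-\int_0^1e^{\nu s}(\ell w,2\Dt w+w)\,ds.
\end{equation}
We split $\ell=b+(\ell-b)$, where $b:=\ell[P_Nu_1,P_Nu_2]$ and $N$ will be chosen at the end.

{\it Step 1. The regular part.} The operator $P_N$ maps $\dot H^{-1}$ into $W^{1,\infty}$, so $P_Nu_i$ and its first derivatives in $t$ and $x$ are bounded by $C_NR$. As $f'\in C^1$, we get $|b|+|\Dt b|+|\Nx b|\le C_{R,N}$. Therefore
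\[
2(bw,\Dt w)=\frac d{dt}(bw,w)-(\Dt b\,w,w),
\]
as is seen by mollifying $w\in C(I;H^1)\cap C^1(I;H^{-1})$ in $x$. Integration by parts in time gives
\begin{equation}\label{3.reg}
\Big|\int_0^1e^{\nu s}(bw,2\Dt w+w)\,ds\Big|\le C_{R,N}\|w\|^2_{L^\infty L^2}.
\end{equation}

{\it Step 2. The remainder.} With $m$ as in the proof of Lemma \ref{Lem.f}, the mean value theorem and \eqref{1.moll} give
\[
\|\ell-b\|_{L^1L^\infty}\le C\|m^{3-\kappa}\|_{L^{p'}(I)}\sum_{i=1}^2\|u_i-P_Nu_i\|_{L^pL^\infty}\le C_RN^{-\kappa/2}.
\]
Since $\|P_Nu_i\|_{X(I)}\le R$, estimate \eqref{2.l} applies to both $\ell$ and $b$, so $\|\Nx(\ell-b)\|_{L^{p'}L^2}\le C_R$ uniformly in $N$. This factor is not small, but its partner in \eqref{2.prod} is small up to a lower order term:
\[
\|w\|_{L^pL^\infty}\le\|w-P_Nw\|_{L^pL^\infty}+\|P_Nw\|_{L^pL^\infty}\le CN^{-\kappa/2}\|w\|_{X(I)}+C_N\|w\|_{L^\infty L^2}.
\]
By \eqref{2.prod} and Young's inequality,
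\begin{multline}\label{3.rem}
\Big|\int_0^1e^{\nu s}((\ell-b)w,2\Dt w+w)\,ds\Big|\le C\|(\ell-b)w\|_{L^1\dot H^1}\|w\|_{X(I)}\\
\le C_RN^{-\kappa/2}\|w\|^2_{X(I)}+C_{R,N}\|w\|^2_{L^\infty L^2}.
\end{multline}

Finally, $\|w\|_{X(I)}^2\le C_RE(\xi_w(0))$ by \eqref{2.lip}. So \eqref{3.start}--\eqref{3.rem} imply
\[
e^\nu E(\xi_w(1))\le(1+C_RN^{-\kappa/2})E(\xi_w(0))+C_{R,N}\|w\|^2_{L^\infty L^2},
\]
and we choose $N=N(R)$ such that $1+C_RN^{-\kappa/2}\le e^{\nu/2}$.
\end{proof}

To make use of \eqref{3.key}, we need compactness in $L^2$ only. At this level of regularity, the commutators with a spatial cut-off are controlled by the energy.

\begin{proposition}\label{Prop.tail}
For every bounded $B\subset\E$ and every $\eb>0$ there are $T$ and $\lambda$ such that $\|u(t)\|_{L^2(|x|>2\lambda)}\le\eb$ whenever $\xi_u(0)\in B$ and $t\ge T$.
\end{proposition}

\begin{proof}
Replacing $B$ by the bounded set $\bigcup_{t\ge0}S(t)B$, we only have to consider $t=T$. Let $v$ be the Strichartz solution of \eqref{0.eq} with $g$ replaced by $0$ and with $\xi_v(0)=\xi_u(0)$. By \eqref{2.en}, $v$ decays exponentially, so we can fix $T$ such that $\|v(T)\|_{L^2}\le\eb/2$ for all data in $B$. The difference $w=u-v$ solves
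\[
\Lin w=\Dx(\ell w-g),\qquad\xi_w(0)=0,\qquad \ell=\ell[u,v].
\]
By \eqref{2.dis} and \eqref{2.l}, the norms of $w$ in $L^\infty(0,T;H^1)$ and of $\ell$ in $L^1(0,T;L^\infty)$ are bounded uniformly over $B$.

Take a smooth function $\phi_1$ which vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. For $\lambda\ge1$ put $\phi(x):=\phi_1(x/\lambda)$ and $z:=\phi w$. Then $\xi_z(0)=0$ and
\[
\Lin z=\Dx(\ell z)-[\Dx,\phi](\ell w)+[\Dx^2,\phi]w-\phi\Dx g.
\]
The two commutators are differential operators of orders $1$ and $3$ whose coefficients are $O(\lambda^{-1})$ in $W^{2,\infty}$. So their norms as operators $L^2\to H^{-2}$ and $H^1\to H^{-2}$, respectively, are $O(\lambda^{-1})$. Also, $\phi\Dx g=\operatorname{div}(\phi\Nx g)-\Nx\phi\cdot\Nx g$. Hence
\[
\|\Lin z\|_{H^{-2}}\le C\|\ell\|_{L^\infty}\|z\|_{L^2}+C\lambda^{-1}(1+\|\ell\|_{L^\infty})\|w\|_{H^1}+C\|\Nx g\|_{L^2(|x|>\lambda)}.
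\]
Now \eqref{1.L2} and Gronwall's inequality give
\[
\|z(T)\|_{L^2}\le C'\big(\lambda^{-1}+\|\Nx g\|_{L^2(|x|>\lambda)}\big),
\]
where $C'$ depends only on $B$, $T$ and $\|g\|_{\dot H^1}$. The right-hand side is at most $\eb/2$ for large $\lambda$. Since $u=v+z$ for $|x|>2\lambda$, the claim follows.
\end{proof}

\begin{theorem}\label{Th.attr}
The semigroup $S(t)$ has a global attractor $\A$ in $\E$.
\end{theorem}

\begin{proof}
Let $\xi_n$ be bounded and $t_n\to\infty$, and define $u_n$ by $\xi_{u_n}(t)=S(t_n+t)\xi_n$ for $t\ge-t_n$. By \eqref{2.dis}, $\|u_n\|_{X(t,t+1)}\le R$ for some $R$ independent of $n$ and $t$. By \eqref{1.int}, $\|u_n(t)-u_n(s)\|_{L^2}^2\le2R^2|t-s|$. For each fixed $t$, the sequence $u_n(t)$, which is defined for large $n$, is precompact in $L^2$ by Rellich's theorem and Proposition \ref{Prop.tail}. By the Arzel\`a-Ascoli theorem and a diagonal argument, we may assume that $u_n$ converges in $C([-k,0];L^2)$ for every $k\in\mathbb N$.

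Applying \eqref{3.key} on $k$ consecutive unit intervals, we get for large $n$ and $j$
\[
E(\xi_{u_n}(0)-\xi_{u_j}(0))\le C_Rq^k+\frac{C_R}{1-q}\|u_n-u_j\|^2_{L^\infty(-k,0;L^2)}.
\]
Letting first $n,j\to\infty$ and then $k\to\infty$, we see that $S(t_n)\xi_n=\xi_{u_n}(0)$ is a Cauchy sequence in $\E$. So Proposition \ref{Prop.abs} applies.
\end{proof}

\section{Smoothness of the attractor}\label{s5}
The following theorem completes the proof of Theorem \ref{Th.main}.

\begin{theorem}\label{Th.smooth}
The attractor $\A$ is bounded in $\E_2$.
\end{theorem}

\begin{proof}
Let $u$ be a solution on $\R$ which stays in $\A$. By Proposition \ref{Prop.loc}, $\|u\|_{X(t,t+1)}\le R$ for all $t\in\R$, with $R$ independent of $u$.

{\it Step 1. Regularity in time.} For $h\in(0,1]$ let $w(t):=u(t+h)-u(t)$ and $M:=\sup_{t\in\R}E(\xi_w(t))<\infty$. Since $\|\Dt u\|_{\dot H^{-1}}\le R$, we have $\|w\|_{\dot H^{-1}}\le Rh$, and so $\|w\|_{L^2}^2\le RhM^{1/2}$ by \eqref{1.int}. The function $u(\cdot+h)$ is again a solution, so \eqref{3.key} gives
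\[
M\le qM+C_RhM^{1/2},\qquad\text{whence}\qquad M\le C_Rh^2.
\]
Together with \eqref{2.lip} and \eqref{2.f}, this shows that
\begin{equation}\label{4.lip}
\|\xi_w(t)\|_\E+\|f(u(\cdot+h))-f(u)\|_{L^1(t,t+1;\dot H^1)}\le C_Rh,\quad t\in\R.
\end{equation}

{\it Step 2. Regularity in space.} Consider the averages
\[
u_h(t):=\frac1h\int_t^{t+h}u(s)\,ds,\qquad f_h(t):=\frac1h\int_t^{t+h}f(u(s))\,ds.
\]
Both $f_h$ and $\Dt f_h$ are bounded by $C_R$ in $L^1(t,t+1;\dot H^1)$, by \eqref{2.f} with $u_2=0$ and by \eqref{4.lip}, respectively. Therefore $\|f_h(t)\|_{\dot H^1}\le C_R$ for all $t$. Averaging equation \eqref{0.eq}, we obtain
\[
\Dx^2u_h=\Dx(f_h-g)-h^{-1}(\Dt w+w)-\alpha u_h.
\]
By \eqref{4.lip}, the right-hand side is bounded in $\dot H^{-1}$, that is, $u_h$ is bounded in $\dot H^3$. Also by \eqref{4.lip}, $\Dt u_h=h^{-1}w$ is bounded in $\dot H^1\cap\dot H^{-1}$. Thus $\xi_{u_h}(t)$ lies in a closed ball of $\E_2$ whose radius depends only on $R$ and $\|g\|_{\dot H^1}$. As $h\to0$, $\xi_{u_h}(t)\to\xi_u(t)$ in $\E$, and closed balls of $\E_2$ are closed in $\E$ by Fatou's lemma on the Fourier side. Hence $\xi_u(t)$ lies in the same ball.
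\end{proof}

\section{Concluding remarks}\label{s6}

\begin{remark}
Propositions \ref{Prop.loc} and \ref{Prop.key} and the argument of Section \ref{s5} use only $f(0)=0$ and the third condition in \eqref{0.f}. Under these two assumptions, therefore, every Strichartz solution on $\R$ which is bounded in $\E$ is bounded in $\E_2$, whether or not its trajectory is precompact. The first two conditions in \eqref{0.f} enter only through Proposition \ref{Prop.en}, which provides the global bounds and the decay of the unforced solution in Proposition \ref{Prop.tail}.
\end{remark}

\begin{remark}
The condition $\kappa>0$ is used twice. It gives the factor $|I|^{\kappa/4}$ in \eqref{2.f}, so that the energy controls the norm in $X$, and the factor $N^{-\kappa/2}$ in \eqref{1.moll}, so that the splitting of $\ell$ is uniform on bounded sets. Both gains disappear for quintic growth, which, as in \cite{SZ1}, is not covered here.
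\end{remark}

\end{document}
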